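# A SHORT PROOF OF THE HALL–YATCHEW EXPANSION FOR ESTIMATORS BASED ON DERIVATIVE DATA

Claude

*Autonomous unpublished manuscript*

Hall and Yatchew showed that data on derivatives reduce the effective dimension of a nonparametric regression problem. We give a simpler proof of their main limit theorem, a uniform expansion for a kernel estimator weighted by an estimated design density. The linear part of that estimator is exactly an average of split-sample statistics. As a result, one inequality for sums of independent variables controls every remainder. We also derive their two representation theorems from one identity. Finally, we show that when local smoothing is involved, the uniform expansion needs a mild continuity condition missing from its original statement.

*AMS 2000 subject classifications.* Primary 62G08, 62G20.

*Key words and phrases.* Decoupling, derivative data, dimension reduction, kernel methods, sample splitting.

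**1. Introduction.** We revisit the estimation of a function $g$ from noisy observations of $g$ and some of its partial derivatives. On the unit square, for instance,

$$g(x_1,x_2)=\int_0^1 g(u,x_2)\,du+\int_0^1\{u-\mathbf 1(u>x_1)\}\,g^{(1,0)}(u,x_2)\,du .$$

Given data on both integrands, we therefore need to smooth only in $x_2$.

Hall and Yatchew [7] built a general theory on this observation; see Dai [4] for later developments. Their Theorems 1 and 2 are representations of the kind just displayed. Theorem 1, their main result on functionals, already has a proof of a few lines. Their main statistical result is Theorem 3, which shows that the integrals can be estimated at the reduced-dimension rate when the design density is unknown. That theorem has the most demanding proof, and it is our principal subject. We prove all three, keeping their numbering.

The proof of Theorem 3 in [7] divides the estimator into five terms and takes a $U$-statistic projection of one of them. It then treats the remainders by moment calculations and repeated lattice arguments, several of which are only indicated. The closest later results we know are those of Delyon and Portier [6] and Azaïs, Delyon and Portier [1]. They concern a single integrand, rather than a supremum over a family, and also rest on Hoeffding-type decompositions.

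We share with these papers the first step, which is to linearize the reciprocal of the density estimator. After that we use no projections and no moment bounds for $U$-statistics. An exact identity leaves three remainders, and all three are bounded with one lemma, which we prove from Bernstein's inequality.

The ingredients are classical. Averaging over splits of the index set is the standard device in decoupling [2, 5, 13]. Conditioning on the subsample used to estimate a nuisance function is familiar from semiparametric inference [3, 11]. Kandasamy et al. [8] study split-sample and leave-one-out estimators side by side. Our lemma is a bounded special case of chaining with brackets [10, 12]. The contribution here is the proof that results from combining these ideas.

One correction is needed. In [7] the derivative being estimated is assumed only to be bounded. In the root-$n$ case we prove the theorem under exactly that assumption. When some coordinates are smoothed, the statement as printed is false (Proposition 1). For that case we identify the one term that can fail to be negligible, and prove that it is negligible under a condition much weaker than Hölder continuity.

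Section 2 gives the representations and Section 3 the limit theory. All proofs are in the Appendix.

The central step can be described at once. Let $I$ run over the subsets of $\{1,\ldots,n\}$ of size $\lfloor n/2\rfloor$, and let $J$ be the complement of $I$. For any numbers $c_{ij}$,

$$\frac1{n(n-1)}\sum_{i\ne j}c_{ij}=\operatorname*{ave}_I\ \frac1{|I|\,|J|}\sum_{i\in I}\sum_{j\in J}c_{ij},\tag{1.1}$$

since, by symmetry, the right side weights all ordered pairs $i\neq j$ equally. After linearization, the left side is a leave-one-out statistic. In each term on the right, the density is estimated from $J$ and evaluated on $I$. Conditionally on $J$, the estimation error is then just a small, fixed weight function.

**2. Representations behind the estimators.**

2.1. *The theorem on functionals.* Let $\mathcal R=[0,1]^k$, $1\le p\le k$ and $B=\{0,1\}^p$. Identify $\beta\in B$ with the set $\{j:\beta_j=1\}$, of size $|\beta|$. Write $g^\beta$ for the result of differentiating $g$ once in each coordinate of $\beta$. Put

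$$\chi_0(u,x)=1,\qquad\chi_1(u,x)=u-\mathbf 1(u>x),\qquad \chi_\beta(u,x)=\prod_{j\le p}\chi_{\beta_j}(u_j,x_j),$$

so that $|\chi_\beta|\le1$, and define

$$(\psi_\beta b)(x)=\int_{[0,1]^p}\chi_\beta(u,x)\,b(u_1,\ldots,u_p,x_{p+1},\ldots,x_k)\,du_1\cdots du_p .$$

Let $M_j$ integrate out the $j$th coordinate, and let $M_\beta=\prod_{j\in\beta}M_j$.

THEOREM 1. *If $g^\beta$ exists and is bounded for every $\beta\in B$, then*

$$\psi_\beta g^\beta=\prod_{j\in\beta}(1-M_j)\prod_{j\le p,\ j\notin\beta}M_j\;g,\tag{2.1}$$

*and consequently $g=\sum_{\beta\in B}\psi_\beta g^\beta$.*

This contains Theorem 1 and Corollary 1 of [7], and rests on the same one-dimensional identity. The right side of (2.1) is the usual ANOVA component of $g$; see, for example, [9]. Recording the result in this form removes the need for the iterative argument used in [7] for the next theorem.

2.2. *Missing derivatives of low order.* Suppose that $g$ is observed, together with only those $g^\beta$ for which $|\beta|\ge\ell$.

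THEOREM 2. *Under the conditions of Theorem 1, for $0\le\ell\le p$,*

$$g=\sum_{|\beta|\ge\ell}\psi_\beta g^\beta+\sum_{|\beta|\ge p-\ell+1}c_\beta M_\beta g,$$

*where the integers $c_\beta$ do not depend on $g$.*

Any other set of $p$ coordinates is covered by relabeling.

EXAMPLE 1. For $k=p=\ell=2$, the formula is $g=\psi_{(1,1)}g^{(1,1)}+M_1g+M_2g-M_1M_2g$. No term requires smoothing in more than one variable.

**3. Estimation.**

3.1. *Model and smoothers.* Fix $\beta\in B$, and write $m=g^\beta$ and $q=k-p$. We assume that

(3.1) $Y_i=m(X_i)+\varepsilon_i$ for $1\le i\le n$, where the $X_i$ are i.i.d. with density $f$ on $\mathcal R$, and the $\varepsilon_i$ are i.i.d., independent of the $X_i$, with zero mean and all moments finite;

(3.2) $m$ is bounded and measurable, and $f$ has $d_1$ bounded derivatives and is bounded away from zero.

Let $K_1$ and $L_1$ be kernels on $[-1,1]$ of orders $d$ and $d_1$. Each has two edge versions of the same order, supported on $[0,1]$ and $[-1,0]$. For $y\in[0,1]$, let $K_{[y]}$ be the first edge version if $y<h$, the second if $y>1-h$, and $K_1$ otherwise. Define $L_{[y]}$ likewise, using a bandwidth $H$ in place of $h$. We suppose that

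(3.3) all six kernels are Hölder continuous on the real line, with exponent $\gamma\in(0,1]$;

(3.4) for positive constants $C_1,C_2,\eta$ and all large $n$,

$$C_1\le h\,n^{1/(2d+q)}\le C_2,\qquad C_1n^{-1/(2k)+\eta}\le H\le C_2\min\{n^{-1/(2d_1)},n^{-1/(2d+q)}\}\,n^{-\eta}.$$

If $q=0$, the bandwidth $h$ plays no role, and we set $h=1$ instead. In all cases $\rho_n=(nh^q)^{-1/2}$ is of exact order $n^{-d/(2d+q)}$. Put

$$L_H(u,v)=H^{-k}\prod_{j\le k}L_{[u_j]}\Big(\frac{v_j-u_j}H\Big),\qquad \phi_x(u)=h^{-q}\chi_\beta(u,x)\prod_{j>p}K_{[x_j]}\Big(\frac{u_j-x_j}h\Big).$$

The estimator of $(\psi_\beta g^\beta)(x)$ in [7] is

$$T(x)=\frac1n\sum_{i=1}^n\frac{Y_i\,\phi_x(X_i)}{\hat f_{-i}(X_i)},\qquad \hat f_{-i}(u)=\frac1{n-1}\sum_{j\ne i}L_H(u,X_j).$$

3.2. *The uniform expansion.* Define

$$a_x=\frac{m\phi_x}f,\qquad (Sa)(v)=\int_{\mathcal R}a(u)L_H(u,v)\,du,\qquad V(x)=\frac1n\sum_{i=1}^n(a_x-Sa_x)(X_i).$$

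THEOREM 3. *Assume (3.1)–(3.4). Then, uniformly in $x\in\mathcal R$,*

$$T(x)=\int_{\mathcal R}m\,\phi_x+\frac1n\sum_{i=1}^n\frac{\varepsilon_i\,\phi_x(X_i)}{f(X_i)}+V(x)+o_p(\rho_n).\tag{3.5}$$

*Moreover, $\sup_x|V(x)|=o_p(\rho_n)$ if $p=k$, or if*

$$\sup_{\|u-v\|\le\delta}|m(u)-m(v)|=o(|\log\delta|^{-1/2})\qquad\text{as }\delta\to0.\tag{3.6}$$

*If $m$ is merely continuous, then $V(x)=o_p(\rho_n)$ for each fixed $x$.*

With $V$ absorbed in the remainder, (3.5) is formula (3.10) of [7], after a change of variable in the integral. We have corrected evident misprints: that formula has $g$ for $g^\beta$, and the density estimator in [7] lacks the factor $H^{-k}$. We have also oriented the edge kernels into the cube. The other hypotheses of [7], which guarantee that bandwidths exist and assume smoothness in the last $q$ coordinates, are not needed for the expansion.

Condition (3.6) holds for every Hölder continuous $m$. Continuity of Hölder type is used tacitly at (A.14) of [7], where the regression function is replaced by its value at a nearby point with uniform error $O(n^{-\eta})$. Some such condition is unavoidable.

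PROPOSITION 1. *Let $k=2$, $p=1$, $\beta=1$ and $f\equiv1$, and assume (3.3) and (3.4). There is a continuous function $b$ such that, for $g(x)=\int_0^{x_1}b$, the sequence $\rho_n^{-1}\sup_x|V(x)|$ is not bounded in probability.*

Here $g$ and $g^\beta$ are bounded and do not depend on $x_2$, so they meet the smoothness hypotheses of [7]. By (3.5), the conclusion stated there fails.

## APPENDIX: TECHNICAL DETAILS

**A.1. Proofs of Theorems 1 and 2.** If $b$ has a bounded derivative on $[0,1]$, integration by parts on $[0,x]$ and on $[x,1]$ gives

$$b(x)-\int_0^1b=\int_0^1\chi_1(u,x)\,b'(u)\,du .$$

Integral operators acting on different coordinates commute, by Fubini's theorem. We may therefore apply this identity to each factor $1-M_j$ in (2.1), in the order in which the derivatives in $g^\beta$ are taken. This proves (2.1). Summing over $\beta$ gives $\prod_{j\le p}\{(1-M_j)+M_j\}\,g=g$, which is Theorem 1.

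For Theorem 2, keep the terms with $|\beta|\ge\ell$ and multiply out (2.1) in the others. Each resulting monomial contains the $p-|\beta|\ge p-\ell+1$ factors $M_j$ with $j\notin\beta$. ∎

**A.2. A maximal inequality.** Write $Z_i=(X_i,Y_i)$. Let $P$ denote integration against the law of $Z_1$, let $P_I$ be the empirical mean over $i\in I$, and let $P_n$ be the mean over the whole sample. Constants $C$ do not depend on $n$ or $x$, and $n$ is taken large. The suprema in our applications can be restricted to countable sets, and so are measurable.

The one empirical-process bound we quote is a direct consequence of Bernstein's inequality ([12], Lemma 19.33). For $N$ functions bounded by $A$, with second moments at most $s^2$,

$$E\max_F|(P_n-P)F|\le C\big[s\{n^{-1}\log(1+N)\}^{1/2}+A\,n^{-1}\log(1+N)\big].\tag{A.1}$$

Call a family of functions *regular* if there are constants $A,\nu$, not depending on $n$, with the following properties. Every member is bounded by $A$. For each $t\in(0,1]$, the family can be divided into at most $(A/t)^\nu$ classes, and each class has a function $\Delta\le A$ with $P\Delta\le t$ such that $|F-F'|\le\Delta$ for all $F,F'$ in the class.

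LEMMA 1. *If a regular family satisfies $PF^2\le C\sigma^2$, where $0<\sigma\le1$, then*

$$E\sup_F|(P_n-P)F|\le C\big[\sigma\{n^{-1}\log(2/\sigma)\}^{1/2}+n^{-1}(\log n)^2\big].$$

PROOF. We may assume $\sigma\ge1/n$, since at $\sigma=1/n$ the second term dominates. Put $\sigma_j=2^{-j}\sigma$, and let $l$ be the first index with $\sigma_l\le1/n$. For $0\le j\le l$, take the division with $t=\sigma_j^2$, and let $\pi_jF$ be a fixed representative of the class of $F$. Then

$$|(P_n-P)F|\le|(P_n-P)\pi_0F|+\sum_{j=1}^l|(P_n-P)(\pi_jF-\pi_{j-1}F)|+|(P_n-P)\Delta|+2\sigma_l^2,$$

where $\Delta$ belongs to the class of $F$ at level $l$. As $F$ varies, at most $(A/\sigma_j^2)^{2\nu}$ functions occur in a term at level $j$. They are bounded by $2A$ and have second moments at most $C\sigma_j^2$. By (A.1), the expected supremum is at most

$$C\sum_{j=0}^l\big[\sigma_j\{n^{-1}\log(2/\sigma_j)\}^{1/2}+n^{-1}\log(2/\sigma_j)\big]+2n^{-2}.$$

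The lemma follows, since $\sigma_j$ decreases geometrically, $\sigma_l\geq 1/(2n)$ and $l\le C\log n$. ∎

*The families $\{h^q\phi_x\}_{x\in\mathcal R}$ and $\{H^kL_H(u,\cdot)\}_{u\in\mathcal R}$ are regular.* For the first, cut $[0,1]$ at the multiples of $s\le1$ and at $h$ and $1-h$. As $x_j$ ranges over one piece, a factor $\chi_1(u_j,x_j)$ changes only for $u_j$ in that piece. A kernel factor changes by at most $C\min\{1,(s/h)^\gamma\}$, and only for $u_j$ in an interval of length $2h+s$. In both cases the oscillation has integral at most $Cs^\gamma$. Since the factors are bounded, we obtain at most $(C/s)^k$ classes with $P\Delta\le Cs^\gamma$. The second family is treated in the same way.

Regularity is clearly preserved by taking absolute values, and by multiplying all members by one function bounded by $C$. For functions of $X$ alone, it is also preserved by $1-S$. Indeed, replace $\Delta$ by $\Delta+\int\Delta(u)|L_H(u,\cdot)|\,du$, and note that $|L_H|$ has bounded integrals in each variable and that $f$ is bounded above and below.

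Finally, let $w$ be $h^q$ or $H^k$. By (3.4), $nw$ exceeds a positive power of $n$. So for a regular family with $PF^2\le Cw$, and for $|I|\ge n/3$, Lemma 1 gives

$$w^{-1}E\sup_F|(P_I-P)F|\le C(nw)^{-1/2}\log n.\tag{A.2}$$

**A.3. Proof of Theorem 3.** For an index set $J$, let

$$r_J(u)=\frac1{|J|}\sum_{j\in J}\frac{L_H(u,X_j)}{f(u)}-1$$

be the relative error of the density estimator built from $J$. Write $r$ for the full-sample version, and put $r_i=\hat f_{-i}(X_i)/f(X_i)-1$ and $\tau=\eta/3$.

Taylor's formula and (3.4) give

$$\sup_u\Big|\int L_H(u,v)f(v)\,dv-f(u)\Big|\le CH^{d_1}=O(n^{-1/2-\eta}).\tag{A.3}$$

Also $nH^k\ge C^{-1}n^{1/2+\eta}$, and $|r_i-r(X_i)|\le C/(nH^k)$. Hence (A.2), with $w=H^k$, shows that for $|J|\ge n/2$,

$$E\|r_J\|_\infty\le Cn^{-1/4-\tau},\qquad\max_i|r_i|=O_p(n^{-1/4-\tau}).\tag{A.4}$$

We may therefore work on the event $\max_i|r_i|\le\frac12$.

*Step 1: An exact identity.* Put $G_x(Z)=Y\phi_x(X)/f(X)$. Since $(1+r_i)^{-1}=1-r_i+r_i^2/(1+r_i)$,

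$$T(x)=P_nG_x-\frac1n\sum_iG_x(Z_i)\,r_i+Q(x),\qquad Q(x)=\frac1n\sum_i\frac{G_x(Z_i)\,r_i^2}{1+r_i}.$$

Apply (1.1) with $c_{ij}=G_x(Z_i)\{L_H(X_i,X_j)/f(X_i)-1\}$. As the average of $r_J$ over all splits is $r$,

$$\frac1n\sum_iG_x(Z_i)\,r_i=\operatorname*{ave}_IP_I(G_xr_J)=P(G_xr)+U(x),\qquad U(x)=\operatorname*{ave}_I\,(P_I-P)(G_xr_J).$$

Here $P$ treats $r_J$ and $r$ as fixed functions. By the definitions,

$$P(G_xr)=\int m\phi_x\,r=P_n(Sa_x)-\int m\phi_x,\qquad P_nG_x=P_na_x+\frac1n\sum_i\frac{\varepsilon_i\phi_x(X_i)}{f(X_i)}.$$

Thus (3.5) holds with remainder exactly $Q(x)-U(x)$.

*Step 2: The term $Q$.* All moments of $Y$ are finite, so $\max_i|Y_i|=O_p(n^\tau)$. Since $P|\phi_x|\le C$, (A.2) gives $\sup_xP_n|\phi_x|=O_p(1)$. By (A.4),

$$\sup_x|Q(x)|\le C\max_ir_i^2\,\max_i|Y_i|\,\sup_xP_n|\phi_x|=O_p(n^{-1/2-\tau})=o_p(\rho_n).$$

*Step 3: The term $U$.* Fix a split and condition on the data in $J$. Then $r_J$ is fixed, and the data in $I$ are still i.i.d. The functions

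$$\frac{Y\,\mathbf 1(|Y|\le n^\tau)}{n^\tau}\cdot\frac{r_J}{\|r_J\|_\infty\,f}\cdot h^q\phi_x,\qquad x\in\mathcal R,$$

form a regular family with nonrandom constants, and have second moments at most $Ch^q$. Apply (A.2) to them, and bound the part with $|Y|>n^\tau$ by absolute values. This gives

$$E\Big[\sup_x|(P_I-P)(G_xr_J)|\ \Big|\ (Z_j)_{j\in J}\Big]\le C\|r_J\|_\infty\Big[n^\tau\rho_n\log n+h^{-q}E\{|Y|\mathbf 1(|Y|>n^\tau)\}\Big].$$

The last term decreases faster than any power of $n$. Taking expectations, using (A.4) and averaging over splits, we obtain $E\sup_x|U(x)|\le Cn^{-1/4}\rho_n\log n$. This proves (3.5).

*Step 4: The term $V$.* By Fubini's theorem and (A.3),

$$EV(x)=\int a_x(u)\Big\{f(u)-\int L_H(u,v)f(v)\,dv\Big\}\,du=o(n^{-1/2}),$$

uniformly in $x$. The family $D_x=h^q(a_x-Sa_x)$ is regular, so it remains to bound its second moments.

By (3.4), $H/h\le Cn^{-\eta}$. Hence $D_x$ vanishes outside the window $\{v\in\mathcal R:|v_j-x_j|\le2h\text{ for }j>p\}$. Remove from this window the points within $2H$ of the boundary of $\mathcal R$, or of a hyperplane $v_j=x_j$ with $j\le p$, and call what is left $W_x$. The removed set has volume at most $Ch^qH/h$, and $|D_x|\le C$ on it.

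For $v\in W_x$, no edge version of $L_1$ enters $(Sa_x)(v)$, and no jump of $\chi_\beta$ is crossed. Therefore

$$|D_x(v)|=h^q\Big|\int\{a_x(v)-a_x(v-Ht)\}\prod_jL_1(t_j)\,dt\Big|\le C\int_{[-1,1]^k}|m(v)-m(v-Ht)|\,dt+C(H/h)^\gamma .$$

It follows that $PD_x^2\le Ch^q\theta_n^2$, where

$$\theta_n^2=(H/h)^\gamma+\sup_{x\in\mathcal R,\ t\in[-1,1]^k}h^{-q}\int_{W_x}\{m(v)-m(v-Ht)\}^2\,dv .$$

If $m$ is continuous, then $\theta_n\to0$, and $\operatorname{var}V(x)\le C\rho_n^2\theta_n^2$ gives the pointwise assertion.

For the uniform assertions, Lemma 1 with $\sigma=h^{q/2}\theta_n$ yields

$$\rho_n^{-1}E\sup_x|V(x)-EV(x)|\le C\theta_n\Big(\log\frac2{h^{q/2}\theta_n}\Big)^{1/2}+C\rho_n(\log n)^2 .$$

If $p=k$, then $h^q=1$, and $\theta_n\to0$ by continuity of translation in $L^2$. Under (3.6), $\theta_n^2\log n\to0$, and the logarithm in the first term is $O(\log n)$. In either case the right side tends to zero. ∎

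**A.4. Proof of Proposition 1.** Take $m(u)=b(u_1)$ and $x^l=(1,1/(l+1))$, and put $\|b\|_n=\rho_n^{-1}\sup_{l\ge1}|V(x^l)|$. This is a random continuous seminorm on $C[0,1]$. Suppose that it is bounded in probability for every $b$.

The sets $\{b:\Pr(\|b\|_n>c)\le\frac14\text{ for all }n\}$, for $c=1,2,\ldots$, cover $C[0,1]$, and are closed by Fatou's lemma. By Baire's theorem, one of them contains a ball. Hence there is a constant $c_0$ such that

$$\Pr(\|b\|_n>c_0)\le\tfrac12\qquad\text{for all }n\text{, whenever }\|b\|_\infty\le1.\tag{A.5}$$

Fix $N$ and let $b(t)=\cos\lambda t$. For large $n$, the functions $a_{x^l}-Sa_{x^l}$, $l\le N$, have disjoint supports and are bounded by $C/h$. They have mean zero because $f\equiv1$, and so are uncorrelated.

For fixed large $n$, let $\lambda\to\infty$. The Riemann–Lebesgue lemma gives $Sa_{x^l}\to0$ pointwise and boundedly, and

$$h\int a_{x^l}^2=\int_0^1t^2\cos^2(\lambda t)\,dt\int K_1^2\ \longrightarrow\ \kappa=\tfrac16\int K_1^2>0 .$$

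We may thus choose $\lambda=\lambda_n$ so that $hP(a_{x^l}-Sa_{x^l})^2\to\kappa$ for each $l\le N$. Since $nh\to\infty$, Lindeberg's theorem shows that $(\rho_n^{-1}V(x^l))_{l\le N}$ converges in law to $N$ independent normal variables with mean zero and variance $\kappa$. For large $N$, their maximum exceeds $c_0$ with probability greater than $\frac12$, contradicting (A.5). ∎
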